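\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathrm U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\wt}{wt}
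\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\title{The sharp range of the large-$N$ surface sum\\ for lattice Yang--Mills in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga, Cao and Shogren-Knaak expressed large-$N$ Wilson loop expectations of $\U(N)$ lattice Yang--Mills theory on $\ZZ^d$ as sums over planar surfaces, for sufficiently small $|\beta|$. They asked at which coupling the formula first fails. We show that this happens at $(b_c+o(1))/d$ as $d\to\infty$, for an explicit constant $b_c\approx1.605$. Below this value the formula holds exactly, along every exhaustion of the lattice. Above it, the plaquette expectation jumps. The surface sum itself remains absolutely convergent up to couplings of order $d^{-2/3}$.

The proof combines a free energy comparison, which makes all local fields small in trace norm, with a consequence of the master loop equation, which then makes them small in operator norm.
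\end{abstract}

\tableofcontents

\section{Introduction}

Lattice Yang--Mills theory is the usual starting point for attempts to construct Euclidean Yang--Mills fields; see \cite{ChaS} for a survey. In the large-$N$ limit at strong coupling its observables can be written down in every dimension. Chatterjee \cite{Cha} and Jafarov \cite{Jaf} wrote them as sums over string trajectories. Following the surface expansion of Cao, Park and Sheffield \cite{CPS}, Borga, Cao and Shogren-Knaak \cite{BCS} wrote them as sums over planar maps with signed Catalan weights.

These formulas were proved for inverse coupling $\beta$ below a small unspecified constant. The first open problem in \cite[Section 3.3]{BCS} asks where the surface sum stops describing the theory. We answer this question asymptotically in the dimension, including the constant.

\begin{rmk}[\textsc{comparison with the fixed point arguments of} \cite{Cha,BCS}]
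The earlier proofs show that the master loop equation has only one bounded solution. Our proof has two separate parts. We first prove uniqueness in a much larger range of $\beta$, but only among solutions whose local fields have small operator norm. We then use the Yang--Mills measure, and not only the equation, to show that its limits belong to this class. The second part determines the threshold.
\end{rmk}

We define the model in Section~\ref{sec:model} and describe the result in Section~\ref{sec:informal}. Section~\ref{sec:background} collects background, and Section~\ref{sec:results} gives precise statements. The proofs occupy Sections~\ref{sec:sum}--\ref{sec:mf}.

\subsection{Lattice Yang--Mills theory}\label{sec:model}

Let $d\ge2$. A \textbf{loop} $\ell=e_1\cdots e_k$ is a closed path of oriented edges of $\ZZ^d$, up to cyclic rotation. Backtracks are allowed, $|\ell|=k$, and $\emptyset$ is the null loop. A \textbf{plaquette} is a loop around a unit square, and a \textbf{string} is a finite multiset of loops.

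Let $\Lambda\subset\ZZ^d$ be finite. A configuration assigns $Q_e\in\U(N)$ to each oriented edge of $\Lambda$, with $Q_{e^{-1}}=Q_e^*$. For a path $\pi$, let $Q_\pi$ be the ordered product along $\pi$. The lattice Yang--Mills measure is
\[
\mu_{\Lambda,N,\beta}(dQ)=Z_{\Lambda,N,\beta}^{-1}\exp\Big(\beta N\sum_{p\in\cP_\Lambda}\Tr Q_p\Big)\,dQ .
\]
Here $dQ$ is product Haar measure and $\cP_\Lambda$ contains both orientations of every square in $\Lambda$. This is the normalization of \cite{BCS}. With $\tr=N^{-1}\Tr$, the \textbf{Wilson loop expectation} of a string $s$ is
\[
\phi_{\Lambda,N,\beta}(s)=\EE\prod_{\ell\in s}\tr Q_\ell .
\]
An \textbf{exhaustion} is an increasing sequence $(\Lambda_N)$ of finite sets with union $\ZZ^d$.

\subsection{Informal statement of the main result}\label{sec:informal}

Let $\phi(\ell)=\sum_K\phi^K(\ell)$ be the planar surface sum of \cite{BCS}, recalled in Section~\ref{sec:surface}. Their main theorem \cite[Theorem 3.4]{BCS} says that, for $|\beta|\le\beta_0(d)$,
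\begin{equation}\label{eq:formula}
\sum_K|\phi^K(\ell)|<\infty\qquad\text{and}\qquad \lim_{N\to\infty}\phi_{\Lambda_N,N,\beta}(s)=\prod_{\ell'\in s}\phi(\ell')
\end{equation}
for every loop $\ell$, string $s$ and exhaustion $(\Lambda_N)$. Let $\beta_*(d)$ be the supremum of those $b$ for which \eqref{eq:formula} holds whenever $|\beta|\le b$.

\begin{thm}[\textsc{the range of the surface sum -- informal statement}]
We have
\[
\lim_{d\to\infty}d\,\beta_*(d)=b_c:=\min_{1/2\le m<1}\frac{1-2\log(2-2m)}{4m^4}\approx1.605 .
\]
The formula breaks down because the plaquette expectation jumps. The surface sum converges absolutely far beyond $\beta_*(d)$.
\end{thm}

We compare this with earlier work.
\begin{enumerate}
\item The fixed point estimates of \cite{Cha,Jaf,BCS} need $d|\beta|$ to be smaller than a very small constant. They give no upper bound on $\beta_*(d)$. The exactly solvable case $d=2$ is studied further in \cite{BCS2}.
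\item Shen, Zhu and Zhu \cite{SZZ} proved large-$N$ factorization for $\mathrm{SU}(N)$ when $|\beta|<1/(32(d-1))$, in our normalization. Nissim \cite{Nis} proved it for $\U(N)$ in a smaller range. These arguments do not identify the limit with a series. For large $d$, our range is about $51$ times that of \cite{SZZ}. Related strong coupling results are the area law of \cite{CNS} and the heat-kernel master field of \cite{Lem}.
\item A first-order transition at $\beta$ of order $1/d$ is a classical prediction of mean-field theory \cite{DZ}, and $b_c$ is the value that this heuristic gives from the integral of Gross, Witten and Wadia \cite{GW,Wad}. Drouffe, Parisi and Sourlas \cite{DPS} predicted that the strong coupling series continues past the transition. We know of no earlier proof of either prediction for this model. For spin systems, mean-field transitions in high dimensions were established by Biskup and Chayes \cite{BC} using reflection positivity, which we do not use.
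\end{enumerate}

The main difficulty is that mean-field estimates have errors that vanish only as $d\to\infty$, whereas \eqref{eq:formula} is an exact identity at fixed $d$. A free energy comparison shows that the field acting on each edge is small in normalized trace norm. This still allows a small fraction of large singular values. The master loop equation rules these out when $2(d-1)|\beta|$ stays below $4$. Since $2b_c<4$, that is enough.

\section{Background}\label{sec:background}

Throughout, we write
\[
n:=2(d-1),\qquad \kappa:=n|\beta| .
\]
The letters $C,C_0,C_1,\dots$ denote absolute constants, and $C$ may change from line to line.

A \textbf{staple} of an oriented edge $e$ is a path $\sigma$ of three edges such that $e\sigma$ is a plaquette. The set $\St(e)$ of staples has $n$ elements. Two distinct unoriented edges lie on at most one common square, so the staples of $e$ are edge-disjoint. Let $\cN(e)$ be the set of their $3n$ unoriented edges. For unoriented edges, $f\in\cN(e)$ if and only if $e\in\cN(f)$.

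\subsection{Surface sums and the master loop equation}\label{sec:surface}

A \textbf{plaquette assignment} is a finitely supported function $K$ from oriented plaquettes to $\{0,1,2,\dots\}$. Put $|K|=\sum_pK(p)$. The set $\mathcal{NPM}(\ell,K)$ of \cite[Definition 3.2]{BCS} consists of planar maps with one external face, with faces properly colored yellow and blue, and with a graph homomorphism to $\ZZ^d$. The external face is yellow and is sent to $\ell$. The other yellow faces are sent to plaquettes, $K(p)$ of them to $p$. Each blue face is sent to a single edge, and deleting the blue faces over any one edge must leave the dual graph connected.

A blue face of degree $2k$ has weight $(-1)^{k-1}\Cat(k-1)$, and the weight of a map is the product over its blue faces. Let $c(\ell,K)$ be the total weight of $\mathcal{NPM}(\ell,K)$, with $c(\emptyset,K)=\one_{K=0}$. Then $\phi^K(\ell)=\beta^{|K|}c(\ell,K)$. We use only the following property of these numbers.

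\begin{thm}[{\cite[Theorem 3.6]{BCS}}; \textsc{master loop equation for fixed plaquette assignment}]
Take one variable $z_p$ for each oriented plaquette. The formal power series $f(\ell)=\sum_Kc(\ell,K)\prod_pz_p^{K(p)}$ satisfy, for every non-null loop $e\pi$,
\begin{equation}\label{eq:mle}
\begin{split}
f(e\pi)={}&\sum_{\pi=\pi_1e^{-1}\pi_2}f(\pi_1)f(\pi_2)-\sum_{\pi=\pi_1e\pi_2}f(e\pi_1)f(e\pi_2)\\
&+\sum_{\sigma\in\St(e^{-1})}z_{e^{-1}\sigma}\,f(\sigma\pi)-\sum_{\sigma\in\St(e)}z_{e\sigma}\,f(e\sigma e\pi).
\end{split}
\end{equation}
\end{thm}

\subsection{Limiting states}

Let $\cA$ be the group algebra of the free group with one generator $Q_e$ for each edge of $\ZZ^d$, where $Q_{e^{-1}}=Q_e^*=Q_e^{-1}$. The \textbf{local field} at $e$ is
\[
J_e:=\beta\sum_{\sigma\in\St(e)}Q_\sigma,\qquad\text{so that}\qquad J_{e^{-1}}=J_e^* .
\]
The tracial states $\tau$ on $\cA$ form a compact metrizable space under pointwise convergence. Each $\tau$ extends to a faithful trace in its GNS representation. There we use the norms $\|X\|_r=\tau(|X|^r)^{1/r}$, which satisfy H\"older's inequality and increase to the operator norm $\|X\|=\|X\|_\infty$. Note that $\|J_e\|\le\kappa$.

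For an oriented edge $e$, define a linear map $\partial_e:\cA\to\cA\otimes\cA$ by
\[
\partial_eQ_e=1\otimes Q_e,\qquad \partial_eQ_e^*=-Q_e^*\otimes1,\qquad \partial_e(PP')=\partial_eP\,(1\otimes P')+(P\otimes1)\,\partial_eP',
\]
and by $\partial_eQ_f=0$ for $f\ne e^{\pm1}$. In particular $\partial_eJ_e=\partial_eJ_e^*=0$.

\begin{defn}
A tracial state $\tau$ is a \textbf{solution} if, for all oriented edges $e$ and all $P\in\cA$,
\begin{equation}\label{eq:sd}
\tau\otimes\tau(\partial_eP)+\tau\big((Q_eJ_e-J_e^*Q_e^*)P\big)=0 .
\end{equation}
\end{defn}

Taking $P=Q_{e\pi}$ shows that $\ell\mapsto\tau(Q_\ell)$ then satisfies \eqref{eq:mle} with $z_p\equiv\beta$.

Fix an exhaustion. Sample a configuration from $\mu_{\Lambda_N,N,\beta}$ and put the identity matrix on all other edges. Then $\tau_N(P):=\tr P$ is a random tracial state. A \textbf{limiting state} is a random state $\tau$ that is a subsequential limit in law of $\tau_N$. The next lemma is standard; compare \cite{CGM,Cha}.

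\begin{lem}\label{lem:limit}
Every limiting state is almost surely a solution.
\end{lem}

\begin{proof}
Fix $e$ and a word $P$, and let $\Phi(\tau)$ be the left side of \eqref{eq:sd}. Take $N$ so large that $\Lambda_N$ contains all squares through $e$. Let $(T_a)$ be an orthonormal basis of Hermitian matrices, and let $D_a$ be the derivative along $Q_e\mapsto e^{itT_a}Q_e$.

Put $G=\overline{\Phi(\tau_N)}$, which is a polynomial in normalized traces. By Haar invariance, $\sum_aD_a[\Tr(T_aP)\,G\cdot\text{density}]$ integrates to zero. Use
\[
\sum_a\Tr(T_aXT_aY)=\Tr X\Tr Y,\qquad \sum_a\Tr(T_aX)\Tr(T_aY)=\Tr XY .
\]
The derivatives of $P$ and of the density give $iN^2\Phi(\tau_N)G$. The derivative of $G$ gives $O(1)$. Hence $\EE|\Phi(\tau_N)|^2=O(N^{-2})$. This suffices, because $\Phi$ is continuous and there are countably many pairs $(e,P)$.
\end{proof}

\subsection{The one-plaquette integral}\label{sec:gw}

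For $j\ge0$, let $F_N(j)=N^{-2}\log\int_{\U(N)}e^{2jN\re\Tr Q}dQ$. The following limit was found in \cite{GW,Wad} and proved in \cite{Joh}:
\begin{equation}\label{eq:gw}
F_N(j)\longrightarrow F(j):=\begin{cases}j^2,&j\le1/2,\\ 2j-\frac12\log(2j)-\frac34,&j\ge1/2.\end{cases}
\end{equation}
The functions $F_N$ are convex and $2$-Lipschitz, and $F$ is $C^1$. So the convergence is locally uniform, and $F_N'\to F'$. By direct computation, $F(j)=\sup_{0\le m<1}(2jm-I(m))$, where
\[
I(m)=m^2\quad(m\le\tfrac12),\qquad I(m)=\tfrac14-\tfrac12\log(2-2m)\quad(m\ge\tfrac12).
\]
Define
\[
\kappa_c:=\min_{0<m<1}\frac{2I(m)}{m^4}.
\]
On $(0,\frac12]$ the ratio decreases. On $[\frac12,1)$ its derivative has the sign of $\frac m{1-m}-2+4\log(2-2m)$. This expression is negative at $\frac12$, decreases until $\frac34$, and then increases. It changes sign between $0.889$ and $0.890$. So there is a unique minimizer $m_*$, and
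\begin{equation}\label{eq:numbers}
m_*^4>0.62,\qquad \kappa_c=2b_c\approx3.210,\qquad\text{in particular }\kappa_c<3.3 .
\end{equation}

\section{Main results and open problems}\label{sec:results}

\subsection{The range of the surface sum}

Our first result holds in every dimension.

\begin{thm}[\textsc{absolute summability}]\label{thm:sum}
Let $d\ge2$ and $|\beta|\le10^{-7}d^{-2/3}$. Then $\sum_K|\phi^K(\ell)|\le12^{|\ell|}$ for every loop $\ell$, and $|\phi(p)|\le3d^{-1/6}$ for every plaquette $p$. If $|\beta|\le10^{-7}/d$, then \eqref{eq:formula} holds.
\end{thm}

Our main result is the following.

\begin{thm}[\textsc{sharp threshold}]\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $d_0(\varepsilon)$ such that the following holds for all $d\ge d_0(\varepsilon)$.
\begin{enumerate}
\item[(a)] If $|\beta|\le(b_c-\varepsilon)/d$, then $\tr Q_\ell\to\phi(\ell)$ in probability, for every loop $\ell$ and along every exhaustion. Moreover, \eqref{eq:formula} holds.
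\item[(b)] If $|\beta|\ge(b_c+\varepsilon)/d$, then there are a plaquette $p$ and an exhaustion by boxes such that
\[
\liminf_{N\to\infty}|\phi_{\Lambda_N,N,\beta}(p)|\ge3/5 .
\]
\end{enumerate}
\end{thm}

Since $3d^{-1/6}<3/5$ for large $d$, the two theorems give the following.

\begin{cor}
We have $d\beta_*(d)\to b_c$ as $d\to\infty$. For large $d$ and $(b_c+\varepsilon)/d\le|\beta|\le10^{-7}d^{-2/3}$, the surface sum converges absolutely, but the limit formula in \eqref{eq:formula} fails.
\end{cor}

\begin{rmk}
The proof of (a) uses only the conditional laws of finitely many edges given all the others. So (a) also holds with periodic or arbitrary fixed boundary conditions.
\end{rmk}

\subsection{Open problems}

\begin{enumerate}
\item We do not make $d_0(\varepsilon)$ explicit. In dimensions $3$ and $4$ we obtain only the small range of Theorem~\ref{thm:sum}. What is $\beta_*(d)$ there?
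\item We do not identify the limit above the threshold, or prove that it exists.
\item The analysis in \cite{DPS} suggests that the exponent $2/3$ in Theorem~\ref{thm:sum} could be lowered, perhaps to $1/4$.
\end{enumerate}

\section{Absolute summability and uniqueness}\label{sec:sum}

Call $\delta>0$ \textbf{admissible} if
\[
2000|\beta|\sqrt n\le\delta\le\frac1{2000}\qquad\text{and}\qquad\kappa\delta^2\le10^{-9}.
\]
The goal of this section is the following proposition.

\begin{prop}[\textsc{uniqueness for small local fields}]\label{prop:unique}
Suppose that $\delta$ is admissible. Then $\sum_K|\phi^K(\ell)|\le12^{|\ell|}$ for all loops, and $|\phi(p)|\le8320\,\delta$ for all plaquettes. If $\tau$ is a solution with $\sup_e\|J_e\|\le\delta$, then $\tau(Q_\ell)=\phi(\ell)$ for all loops.
\end{prop}

As in \cite{Cha}, we control splittings with Catalan weights. The gain comes from treating each local field as a single letter.

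\subsection{Words in edges and fields}

For each oriented edge $e$, introduce an \textbf{edge letter} $\sQ_e$, which moves along $e$, and a \textbf{field letter} $\sJ_e$, which moves along $e^{-1}$. A \textbf{word} is a closed path of such letters, up to rotation. Its length $|w|$ is even. Let $\#w$ be its number of field letters. An edge letter of $w$ is \textbf{simple} if no other edge letter of $w$ lies on the same unoriented edge.

Extend $f$ to words multilinearly, by substituting $\sJ_e=\sum_{\sigma\in\St(e)}z_{e\sigma}\sigma$. For $w=\sQ_e\pi$, equation \eqref{eq:mle} becomes
\begin{equation}\label{eq:words}
f(w)=f(\sJ_{e^{-1}}\pi)-f(\sQ_e\sJ_e\sQ_e\pi)+\sum_{\rm I}\pm f(w_1)f(w_2)+\sum_{\rm II}\pm z_pf(w_1)f(w_2).
\end{equation}
Sum I runs over the letters $\sQ_{e^{\pm1}}$ of $\pi$, and $w_1,w_2$ are the pieces of the corresponding splitting. Sum II runs over the field letters of $\pi$ that have a staple through $e^{\pm1}$. Such a staple is unique. The letter is replaced by that staple, $p$ is the corresponding plaquette, and the resulting word is split.

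Let $B_0=1$ and $B_j=4\cdot32^{j-1}\Cat(j-1)$ for $j\ge1$. Then $1\le B_j\le B_{j+1}\le128B_j$. Moreover,
\begin{equation}\label{eq:cat}
\sum_{i=1}^{j-1}B_iB_{j-i}+\sum_{i=0}^{j-1}B_iB_{j-1-i}\le\frac{B_j}4\qquad(j\ge1).
\end{equation}
This is an equality for $j=1$. For $j\ge2$, the first sum is $B_j/8$ by the Catalan recursion, and the second is at most $3B_{j-1}\le3B_j/32$.

Define $\wt(w)=\delta^{\#w}B_{|w|/2}$. In \eqref{eq:words} we then have
\begin{equation}\label{eq:weights}
\begin{gathered}
\wt(\sJ_{e^{-1}}\pi)+\wt(\sQ_e\sJ_e\sQ_e\pi)\le129\,\delta\wt(w),\\
\sum_{\rm I}\wt(w_1)\wt(w_2)\le\frac14\wt(w),\qquad\sum_{\rm II}\wt(w_1)\wt(w_2)\le\frac{96}\delta\wt(w).
\end{gathered}
\end{equation}
The first bound is immediate. For the second, a splitting at position $i+1$ gives lengths $(i,|w|-i)$ if $i$ is even, and $(i-1,|w|-i-1)$ if $i$ is odd. So \eqref{eq:cat} applies. For the third, the word being split has length $|w|+2$ and one field letter fewer. Each splitting position arises from at most three field letters, so the constant is $3\cdot128/4$.

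We record two more facts.
\begin{enumerate}
\item[(S)] If the letter $\sQ_e$ used in \eqref{eq:words} is simple, then sum I is empty. The other simple letters of $w$ remain simple in the first two words on the right.
\item[(E)] If a non-null word $w$ has only field letters, expanding one of them gives $f(w)=\sum z_pf(w')$. There are $n$ terms. Each $w'$ has three simple letters, and $\wt(w')\le128\,\delta^{-1}\wt(w)$.
\end{enumerate}

Finally, set $\rho_0=1$ and $\rho_i=129\,\delta\rho_{i-1}+192|\beta|/\delta$. For admissible $\delta$,
\begin{equation}\label{eq:rho}
\rho_1\le\frac14,\qquad\frac{128\kappa}\delta\rho_3\le128\cdot129^3\kappa\delta^2+128\cdot206\,\frac{n\beta^2}{\delta^2}\le\frac12 .
\end{equation}

\subsection{Proof of the summability and uniqueness statements}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
\emph{Summability.} Let $c(w,K)$ be the coefficients of $f(w)$. They vanish when $|K|<\#w$. For $A\ge-1$, put
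\[
[w]_A=\sum_{|K|\le A+\#w}|c(w,K)|\,|\beta|^{|K|}.
\]
We claim that $[w]_A\le\rho_i\wt(w)$ whenever $w$ has at least $i$ simple letters, for $0\le i\le3$. We use induction on $(A,\#w,|w|)$ in lexicographic order. The cases $A=-1$ and $w=\emptyset$ are clear. Equation \eqref{eq:words} gives
\[
[w]_A\le[\sJ_{e^{-1}}\pi]_{A-1}+[\sQ_e\sJ_e\sQ_e\pi]_{A-1}+\sum_{\rm I}[w_1]_A[w_2]_A+|\beta|\sum_{\rm II}[w_1]_A[w_2]_A .
\]
Every term on the right comes earlier in the order. There are three cases.
\begin{itemize}
\item If $i\ge1$, use a simple letter. By (S) and \eqref{eq:weights}, $[w]_A\le\rho_i\wt(w)$.
\item If $i=0$ and $w$ has an edge letter, then $[w]_A\le(\frac14+\rho_1)\wt(w)\le\wt(w)$.
\item If $w$ has no edge letter, then (E) and \eqref{eq:rho} give $[w]_A\le|\beta|\sum[w']_A\le\frac12\wt(w)$.
\end{itemize}
This proves the claim.

Let $A\to\infty$. All the series converge absolutely at $z_p\equiv\beta$. Their sums $\phi(w)$ satisfy \eqref{eq:words} and $|\phi(w)|\le\wt(w)$. For a loop, $\wt(\ell)\le128^{|\ell|/2}\le12^{|\ell|}$. For a plaquette, sums I and II are empty, so $|\phi(p)|\le\delta(B_2+B_3)=8320\,\delta$.

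\emph{Uniqueness.} Evaluate $\tau$ on words in the obvious way. It satisfies \eqref{eq:words} and (E) with $z_p\equiv\beta$. Also $|\tau(w)|\le\delta^{\#w}\le\wt(w)$. Therefore
\[
\Delta:=\sup_w\frac{|\tau(w)-\phi(w)|}{\wt(w)}\le2,\qquad
|\tau(w_1)\tau(w_2)-\phi(w_1)\phi(w_2)|\le2\Delta\wt(w_1)\wt(w_2).
\]
Subtract the two copies of \eqref{eq:words}. By (S), \eqref{eq:weights} and induction on $i$, we have $|\tau(w)-\phi(w)|\le\rho_i\Delta\wt(w)$ for words with at least $i$ simple letters. For any word with an edge letter, the bound is $(\frac12+\rho_1)\Delta\wt(w)$. For the remaining words it is $\frac12\Delta\wt(w)$, by (E) and \eqref{eq:rho}. Thus $\Delta\le\frac34\Delta$, and so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
If $|\beta|\le10^{-7}d^{-2/3}$, then $\delta=3\cdot10^{-4}d^{-1/6}$ is admissible. This gives both bounds.

If $|\beta|\le10^{-7}/d$, then $\delta=1/2000$ is admissible and $\|J_e\|\le\kappa\le\delta$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:unique}, every limiting state almost surely satisfies $\tau(Q_\ell)=\phi(\ell)$. By compactness, $\tr Q_\ell\to\phi(\ell)$ in probability. Bounded convergence gives \eqref{eq:formula}.
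\end{proof}

\section{The large-$N$ limit below and above the threshold}\label{sec:proof}

We prove Theorem~\ref{thm:main} assuming two propositions, whose proofs are postponed to Sections~\ref{sec:field} and~\ref{sec:mf}. In this section, sums over edges and plaquettes are over unoriented ones. The quantities $\|J_e\|_r$ and $\re\tau(Q_p)$ do not depend on orientation.

\begin{prop}[\textsc{field recursion}]\label{prop:field}
There are absolute constants $\alpha>0$ and $C_1$ such that the following holds for all large $d$. Let $\kappa\le\kappa_c$ and let $\tau$ be a solution. Call an edge $f$ \textbf{ordered} if $\|J_f\|_1>\alpha$. Then, for every edge $e$ and $r\in\{1,\infty\}$,
\[
\|J_e\|_r\le\frac1{3n}\sum_{f\in\cN(e)}\Big(\frac9{10}\|J_f\|_r+4\cdot\one_{f\text{ is ordered}}\Big)+C_1d^{-1/3}.
\]
\end{prop}

For a set $S$ of edges, write $p\subset S$ if all four edges of $p$ are in $S$. Write $p\in\partial S$ if some, but not all, of them are.

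\begin{prop}[\textsc{mean-field bound}]\label{prop:mf}
There are an absolute constant $C_2>0$ and a sequence $\epsilon_N\to0$ such that, for $d\ge2$, $n|b|\le\kappa_c$ and every finite set $S$ of edges,
\[
\frac1{N^2}\log\int\exp\Big(2bN\sum_{p\subset S}\re\Tr Q_p\Big)dQ\le(C_2d^{-1/9}+\epsilon_N)|S| .
\]
\end{prop}

\subsection{Energy and local fields}

Write $\cE_p=2\beta\re\tau(Q_p)$ for the energy of a plaquette.

\begin{lem}\label{lem:energy}
Let $\kappa\le4$, let $\tau$ be a solution, and let $e$ be an edge. Then $|\tau(Q_p)|\le2\|J_e\|_1$ for every plaquette $p$ through $e$, and
\[
\sum_{p\ni e}\cE_p\ge\frac2{49}\|J_e\|_1^2 .
\]
\end{lem}

\begin{proof}
For $\sigma\in\St(e)$, equation \eqref{eq:sd} gives $\tau(Q_eQ_\sigma)=\tau(J_e^*Q_\sigma)-\tau(Q_eJ_eQ_eQ_\sigma)$. This proves the first claim.

Let $W=Q_eJ_e$, $v=\tau(W)$ and $x=\|J_e\|_2$. Apply \eqref{eq:sd} with $P=1$, $W$ and $W^2$. We find that $v$ is real, and that
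\[
x^2=v+\tau(W^2),\qquad\tau(W^2)=-v^2-\tau\big((W-W^*)W^2\big).
\]
The first identity gives $\|W-W^*\|_2^2=2v$, so $v\ge0$. The second then gives $\tau(W^2)\le4x\sqrt{2v}$. Hence $x^2\le v+4x\sqrt{2v}$, which implies $x\le7\sqrt v$. Finally, $\sum_{p\ni e}\cE_p=2v$ and $\|J_e\|_1\le x$.
\end{proof}

\subsection{Below the threshold}

Assume that $|\beta|\le(b_c-\varepsilon)/d$, so that $\kappa\le\kappa_c-2\varepsilon$. Define $\gamma>0$ by $(1+\gamma)(\kappa_c-2\varepsilon)=\kappa_c$. We first prove a Peierls-type estimate.

\begin{lem}\label{lem:peierls}
Almost surely, a limiting state satisfies, for every finite set $S$ of edges,
\begin{equation}\label{eq:peierls}
\gamma\sum_{p\subset S}\cE_p\le\sum_{p\in\partial S}\cE_p+2C_2d^{-1/9}|S| .
\end{equation}
\end{lem}

\begin{proof}
Fix $S\ne\emptyset$, and take $N$ so large that $\Lambda_N$ contains all squares meeting $S$. Let $\cE_{\rm in}$ and $\cE_\partial$ be the two sums in \eqref{eq:peierls}, evaluated at $\tau_N$.

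Given the edges outside $S$, the edges in $S$ have density proportional to $\exp(N^2(\cE_{\rm in}+\cE_\partial))$. The exponent has Haar average zero. By Jensen's inequality, the normalizing constant is at least $1$. Where \eqref{eq:peierls} fails, the density is therefore at most
\[
\exp\big(N^2(1+\gamma)\cE_{\rm in}-2C_2d^{-1/9}|S|N^2\big).
\]
By Proposition~\ref{prop:mf} with $b=(1+\gamma)\beta$, the probability of failure tends to zero. Failure is an open condition on the state, so it has probability zero in the limit. There are only countably many $S$.
\end{proof}

The next step is deterministic.

\begin{lem}[\textsc{no ordered edges}]\label{lem:noorder}
If $d$ is large in terms of $\varepsilon$, then a solution that satisfies \eqref{eq:peierls} for all finite $S$ has no ordered edge.
\end{lem}

\begin{proof}
Let $x_e=\|J_e\|_1$, $t_0=d^{-1/9}$ and $\vartheta=1-t_0$. Take $d$ so large that $t_0<\min(\alpha,\frac1{20})$ and $C_1d^{-1/3}\le t_0/10$. Let $|e|$ be the smaller of the sup norms of the endpoints of $e$. It changes by at most $1$ between edges of one square. Put
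\[
\Omega=\sum_{e\text{ ordered}}\vartheta^{|e|}<\infty .
\]
We must show that $\Omega=0$.

\emph{Step 1: the excess field is controlled by the ordered edges.} Let $u_e=(x_e-t_0)_+$, which is at most $4$. Proposition~\ref{prop:field} with $r=1$ gives
\[
u_e\le\frac1{3n}\sum_{f\in\cN(e)}\Big(\frac9{10}u_f+4\cdot\one_{f\text{ is ordered}}\Big).
\]
Multiply by $\vartheta^{|e|+1}$, which is at most $\vartheta^{|f|}$, and sum over $e$. Since $\vartheta-\frac9{10}\ge\frac1{20}$, we get
\begin{equation}\label{eq:excess}
\sum_e\vartheta^{|e|}u_e\le80\,\Omega .
\end{equation}

\emph{Step 2: each level set has a costly boundary.} For $t\in[t_0,\alpha]$ and an integer $R\ge0$, let $S=\{e:x_e>t,\ |e|\le R\}$. This set contains every ordered edge with $|e|\le R$. Let $C_\varepsilon$ denote constants depending only on $\varepsilon$. By Lemma~\ref{lem:energy} and \eqref{eq:peierls},
\begin{align*}
\frac{2\alpha^2}{49}\,\#\{e\text{ ordered}:|e|\le R\}&\le\sum_{e\in S}\sum_{p\ni e}\cE_p\le4\sum_{p\subset S}\cE_p+3\sum_{p\in\partial S}|\cE_p|\\
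&\le C_\varepsilon\Big(\sum_{p\in\partial S}|\cE_p|+t_0|S|\Big).
\end{align*}
There are at most $n|S|$ plaquettes in $\partial S$. If such a plaquette has an edge with $x_f\le t$, then $|\cE_p|\le4|\beta|t$ by Lemma~\ref{lem:energy}. Otherwise it has an edge $e\in S$ with $|e|=R$, and we use $|\cE_p|\le2|\beta|$. Since $n|\beta|\le4$ and $t_0\le t$,
\[
\#\{e\text{ ordered}:|e|\le R\}\le C_\varepsilon\big(t|S|+\#\{e\in S:|e|=R\}\big).
\]
Multiply by $(1-\vartheta)\vartheta^R$ and sum over $R$. As $1-\vartheta\le t$, we obtain
\begin{equation}\label{eq:level}
\Omega\le C_\varepsilon\,t\sum_{e:\,x_e>t}\vartheta^{|e|}.
\end{equation}

\emph{Step 3: averaging over levels.} Divide \eqref{eq:level} by $t$ and integrate over $[t_0,\alpha]$. By \eqref{eq:excess},
\[
\Omega\log(\alpha/t_0)\le C_\varepsilon\sum_e\vartheta^{|e|}u_e\le80\,C_\varepsilon\Omega .
\]
For large $d$ this forces $\Omega=0$.
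\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemmas~\ref{lem:limit}, \ref{lem:peierls} and~\ref{lem:noorder}, a limiting state is almost surely a solution with no ordered edge. Proposition~\ref{prop:field} with $r=\infty$ then gives
\[
\sup_e\|J_e\|\le\tfrac9{10}\sup_e\|J_e\|+C_1d^{-1/3},\qquad\text{so}\qquad\sup_e\|J_e\|\le10C_1d^{-1/3}.
\]
For large $d$ this is at most $\delta:=10^{-5}$. This $\delta$ is admissible for large $d$, because $\kappa\le4$. By Proposition~\ref{prop:unique}, the surface sum converges absolutely and $\tau(Q_\ell)=\phi(\ell)$ almost surely. We conclude by compactness and bounded convergence, as in the proof of Theorem~\ref{thm:sum}.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Multiply the matrix on the edge leaving $x$ in the $i$-th positive direction by $(-1)^{x_1+\dots+x_{i-1}}$. This changes the sign of every $Q_p$, so we may assume that $\beta>0$. For large $d$ we have $\kappa\ge\kappa_c+\varepsilon$. Let $\beta_c=\kappa_c/n$.

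Let $\Lambda$ be a cube of side $L$, with $E$ edges and $P$ squares. Then $E/P\to4/n$ as $L\to\infty$. Below, $o(1)$ refers to $\min(N,L)\to\infty$ with $d$ and $\beta$ fixed. The function $\Psi(b)=(N^2P)^{-1}\log Z_{\Lambda,N,b}$ is convex. Proposition~\ref{prop:mf} gives
\[
\Psi(\beta_c)\le\frac4nC_2d^{-1/9}+o(1).
\]

For a lower bound on $\Psi(\beta)$, let the edges be independent with density proportional to $e^{2j_*N\re\Tr Q}$, where $F'(j_*)=2m_*$. Each has mean $\frac12F_N'(j_*)\,\mathrm{Id}$ and relative entropy $N^2(j_*F_N'(j_*)-F_N(j_*))$. By Section~\ref{sec:gw}, these are $(m_*+o(1))\,\mathrm{Id}$ and $N^2(I(m_*)+o(1))$. The Gibbs variational principle and the identity $I(m_*)=\kappa_cm_*^4/2$ give
\[
\Psi(\beta)\ge2\beta m_*^4-\frac4nI(m_*)-o(1)=2(\beta-\beta_c)m_*^4-o(1).
\]
By convexity,
\[
\frac1P\sum_p\phi_{\Lambda,N,\beta}(p)=\frac{\Psi'(\beta)}2\ge\frac{\Psi(\beta)-\Psi(\beta_c)}{2(\beta-\beta_c)}\ge m_*^4-\frac{2C_2d^{-1/9}}\varepsilon-o(1).
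\]
Each term of the sum is real, by complex conjugation of all matrices, and is at most $1$. By \eqref{eq:numbers}, for large $d$ the average is at least $0.61$ once $N$ and $L$ exceed some $N_0$.

Fix a plaquette $p_0$, and let $\Lambda_N=\{0\}$ for $N\le N_0$. For $N>N_0$, choose $R\ge N$ such that $\Lambda_{N-1}$ and $p_0$ lie in $[-R,R]^d$. As $L\to\infty$, the fraction of squares within distance $3R$ of the boundary of the cube tends to zero. So for large $L$, some square farther from the boundary has expectation at least $3/5$. Move it to $p_0$ by a lattice symmetry, and let $\Lambda_N$ be the image of the cube. Then $\Lambda_N\supset[-R,R]^d$ and $\phi_{\Lambda_N,N,\beta}(p_0)\ge3/5$.
\end{proof}

\section{Proof of the field recursion}\label{sec:field}

Throughout this section, $\tau$ is a solution and $\kappa\le\kappa_c<4$. We write each edge variable as a drift plus a noise. The noise averages out over staples in operator norm, and the drift is bounded by a cube root of the local field.

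For $A\in\cA$, define the \textbf{noise}
\[
\xi_e(A):=(Q_eJ_e-J_e^*Q_e^*)A+(\tau\otimes\mathrm{id})(\partial_eA).
\]
Equation \eqref{eq:sd}, applied to $AP$, reads
\begin{equation}\label{eq:ibp}
\tau\big(\xi_e(A)P\big)=-\tau\otimes\tau\big((A\otimes1)\,\partial_eP\big).
\end{equation}
This is an instance of Voiculescu's formula for the adjoint of a free derivation \cite{Voi}.

\subsection{From moments to operator norms}

The use of Schwinger--Dyson equations to bound moments by a Catalan-type recursion is standard; see for instance \cite{GM}. We need the following version.

\begin{lem}\label{lem:moments}
Let $X\in\cA$ and $\fm_k=\tau(|X|^k)$ for $k\ge1$. Let $a,c>0$ satisfy $\fm_1\le a$ and $27ca\le1$, and put $\fm_0=a$. If
\[
\fm_{2k}\le c\sum_{i+j=2k-2}\fm_i\fm_j\qquad\text{for all }k\ge1,
\]
then $\|X\|\le3(ca)^{1/3}$.
\end{lem}

\begin{proof}
Let $z_0=(27ca)^{-1/3}\ge1$ and $G(z)=\sum_{k=0}^{2L}\fm_kz^k$. For $k\ge2$ and $z\ge0$, we have $2\fm_{2k-1}z^{2k-1}\le\fm_{2k-2}z^{2k-2}+\fm_{2k}z^{2k}$. So, on $[0,z_0]$,
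\[
G(z)\le2az_0+2\sum_{k=1}^L\fm_{2k}z^{2k}\le2az_0+2cz_0^2G(z)^2 .
\]
The value $G(z)=4az_0$ violates this inequality, and $G(0)=a$. By continuity, $G(z_0)<4az_0$. Thus $\fm_{2L}\le4az_0^{1-2L}$. Letting $L\to\infty$ gives $\|X\|\le1/z_0$.
\end{proof}

\subsection{The drift at an edge with small field}

Fix an oriented edge $e$, and write $U=Q_e$, $J=J_e$ and $\xi=\xi_e$. For $\lambda\ge0$, let $y(\lambda)\ge0$ solve $y+y^2=\lambda$.

\begin{lem}\label{lem:corner}
For every $\eta>0$ there is $\alpha(\eta)>0$, independent of $d$, $\beta$ and $\tau$, such that $\|J\|_1\le\alpha(\eta)$ implies $\|JUJ-y(JJ^*)J\|\le\eta$.
\end{lem}

\begin{proof}
We may assume that $J\ne0$. Let
\[
X=J\xi(U)J=J(U+UJU-J^*)J .
\]

\emph{Step 1: $X$ is small.} By \eqref{eq:ibp},
\[
\tau\big((XX^*)^k\big)=-\tau\otimes\tau\Big((U\otimes1)\,\partial_e\big[JX^*(XX^*)^{k-1}J\big]\Big).
\]
The derivative falls on one of the $2k-1$ factors $X$ or $X^*$, and each factor produces three terms. Each term has the form $\pm\tau(UJ\,X_{(i)}V)\,\tau(V'X_{(j)}J)$. Here $i+j=2k-2$, $X_{(i)}$ denotes a product of $i$ factors $X$ or $X^*$, and $\|V\|,\|V'\|\le C$.

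By H\"older's inequality, the first trace is at most $C\tau(|X|^i)$ if $i\ge1$, and at most $C\|J\|_1$ if $i=0$. The same holds for the second trace. Also $\|X\|_1\le C\|J\|_1$. If $\|J\|_1$ is small, Lemma~\ref{lem:moments} applies with $c=C$ and $a=C\|J\|_1$. It gives $\|X\|\le C\|J\|_1^{1/3}$.

\emph{Step 2: stability.} It remains to prove the following statement about unital $C^*$-algebras: if $U$ is unitary, $\|J\|\le4$ and $\|X\|$ is small enough, then $\|JUJ-y(JJ^*)J\|\le\eta$. Suppose this is false. A sequence of counterexamples gives a counterexample with $X=0$, in the quotient of the product of the algebras by the ideal of null sequences. So assume that $X=0$, and represent the algebra faithfully on a Hilbert space.

Let $\mathcal H_0$ be the closure of the range of $J$. It is invariant under $JU$ and $JJ^*$. Let $T$ and $\Gamma$ be their restrictions to $\mathcal H_0$. Then $TT^*\le\Gamma$, and $X=0$ says that $T+T^2=\Gamma$. So $T$ commutes with $\Gamma$, and hence with $Y=y(\Gamma)$. It follows that
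\[
(T-Y)(1+Y+T)=0 .
\]
Moreover,
\[
\|(1+Y)^{-1}T\|^2\le\|\Gamma(1+Y)^{-2}\|=\|Y(1+Y)^{-1}\|<1 .
\]
Thus $1+Y+T$ is invertible, and $T=Y$. This means that $JUJ=y(JJ^*)J$.
\end{proof}

\begin{lem}[\textsc{drift bound}]\label{lem:drift}
There are an absolute constant $\alpha>0$ and a fixed real polynomial $\tilde h$ with the following property. Put
\[
H_e=\tilde h(J^*J),\qquad A_e=U-UJH_eU,\qquad D_e=U-H_e\,\xi(A_e).
\]
If $\|J\|_1\le\alpha$, then $\|D_e\|_{3r}^3\le0.26\,\|J\|_r$ for $r\in\{1,\infty\}$.
\end{lem}

\begin{proof}
Let $h=1/(1+y)$. Then $h(0)=1$ and $1-h-\lambda h^2=0$. Fix $\eta\le1/16$, to be chosen below. Since $(h-1)/\lambda$ is continuous on $[0,16]$, there is a polynomial $\tilde h$ with $|\tilde h-h|\le\eta\lambda$ on that interval. Let $\alpha=\min(\eta,\alpha(\eta))$, and write $H=H_e$.

From the definition of $\xi$,
\begin{align*}
\xi(U)&=U+UJU-J^*,\\
\xi(UJHU)&=UJUJHU-J^*JHU+UJHU+\tau(UJH)U .
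\end{align*}
Therefore
\begin{equation}\label{eq:D}
D_e=HJ^*+(1-H-HJ^*JH)U+HU(JUJH+JH-J)U+\tau(UJH)HU .
\end{equation}
Let $M=h(J^*J)J^*$ and $R=JUJ-y(JJ^*)J$. On $[0,16]$ we have $|1-\tilde h-\lambda\tilde h^2|\le C\eta\lambda$ and $|(1+y)\tilde h-1|\le C\eta$. Also,
\[
JUJH+JH-J=RH+J\cdot\big((1+y)\tilde h-1\big)(J^*J).
\]
By Lemma~\ref{lem:corner}, $\|R\|\le\eta$. Clearly $\|R\|_r\le C\|J\|_r$ and $|\tau(UJH)|\le2\|J\|_1$. So \eqref{eq:D} gives
\[
\|D_e-M\|\le C_0\eta,\qquad\|D_e-M\|_r\le C_0\|J\|_r,
\]
where $C_0$ does not depend on $\eta$. By interpolation, $\|D_e-M\|_{3r}\le C_0\eta^{2/3}\|J\|_r^{1/3}$.

Next, $|M^*|=(\sqrt\lambda\,h)(J^*J)$, and
\[
\frac{(\sqrt\lambda\,h)^3}{\sqrt\lambda}=\frac y{(1+y)^2}\le\frac14 .
\]
Hence $\|M\|_{3r}^3\le\frac14\|J\|_r$. It suffices to choose $\eta$ with $(4^{-1/3}+C_0\eta^{2/3})^3\le0.26$.
\end{proof}

\subsection{Averaging the noise over staples}

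\begin{proof}[Proof of Proposition~\ref{prop:field}]
Take $\alpha$ from Lemma~\ref{lem:drift}. For an oriented edge $f$ that is not ordered, define $H_f,A_f,D_f$ as in that lemma. For an ordered edge, set $H_f=A_f=0$ and $D_f=Q_f$. In both cases $Q_f-D_f=H_f\xi_f(A_f)$. We claim that, for large $d$,
\begin{equation}\label{eq:tap}
\Big\|J_e-\beta\sum_{abc\in\St(e)}D_aD_bD_c\Big\|\le C_1d^{-1/3}.
\end{equation}
Given this, H\"older's inequality and the arithmetic--geometric mean inequality yield
\[
\|J_e\|_r\le\frac\kappa{3n}\sum_{f\in\cN(e)}\|D_f\|_{3r}^3+C_1d^{-1/3},
\]
where each $f$ is oriented as in its staple. The proposition follows, since $0.26\,\kappa_c<9/10$, and $\|D_f\|=1$ for ordered $f$.

To prove \eqref{eq:tap}, we use the following seminorms. For $P=\sum c_ww\in\cA$, written in reduced words, let $|P|_0=\sum|c_w|$. For an edge $g$, let $|P|_g=\sum|c_w|\,n_g(w)$, where $n_g(w)$ counts the letters $Q_g^{\pm1}$ in $w$. Then
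\[
|PP'|_g\le|P|_g|P'|_0+|P|_0|P'|_g,\qquad|J_f|_0\le4,\qquad|J_f|_g\le|\beta| .
\]
Moreover, $\partial_gP$ is a linear combination of tensor products of two words, whose coefficients have total modulus at most $|P|_g$.

The elements $A_f$, $\xi_f(A_f)$ and $D_f$ are polynomials in $Q_f^{\pm1},J_f,J_f^*$, with degrees and coefficients bounded by absolute constants. So each has $|\cdot|_0\le C$ and $|\cdot|_g\le C(|\beta|+\one_{g=f^{\pm1}})$. The element $H_f$ involves only $J_f$ and $J_f^*$, so $|H_f|_0\le C$ and $|H_f|_g\le C|\beta|$ for all $g$.

Now write
\[
Q_aQ_bQ_c-D_aD_bD_c=H_a\xi_a(A_a)Q_bQ_c+D_aH_b\xi_b(A_b)Q_c+D_aD_bH_c\xi_c(A_c).
\]
The difference in \eqref{eq:tap} is thus a sum of three elements of the form
\[
X=\beta\sum_{\sigma\in\St(e)}V_\sigma\,\xi_{f_\sigma}(A_{f_\sigma})\,V'_\sigma,
\]
where $f_\sigma$ is an edge of $\sigma$. By the bounds above,
\[
|V_\sigma|_0+|V'_\sigma|_0\le C,\qquad|V_\sigma|_{f_\sigma}+|V'_\sigma|_{f_\sigma}\le C|\beta|,\qquad\|X\|\le|X|_0\le C .
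\]
Any edge $g$ lies in at most one staple of $e$. Hence $|X|_g\le|\beta|(C+Cn|\beta|)\le C|\beta|$ for every $g$.

By \eqref{eq:ibp},
\[
\tau\big((XX^*)^k\big)=-\beta\sum_\sigma\tau\otimes\tau\Big((A_{f_\sigma}\otimes1)\,\partial_{f_\sigma}\big[V'_\sigma X^*(XX^*)^{k-1}V_\sigma\big]\Big).
\]
Let $\fm_i=\tau(|X|^i)$ for $i\ge1$, and let $\fm_0=\max(1,\fm_1)\le C$. Fix $\sigma$. When the derivative falls on $V_\sigma$ or $V'_\sigma$, H\"older's inequality bounds the result by $C|\beta|\fm_{2k-1}\le C|\beta|\fm_0\fm_{2k-2}$. When it falls on a factor $X$ or $X^*$, with $i$ such factors to its left and $j$ to its right, the bound is $C|\beta|\fm_i\fm_j$. Summing over the $n$ staples gives
\[
\fm_{2k}\le Cn\beta^2\sum_{i+j=2k-2}\fm_i\fm_j .
\]
Since $n\beta^2\le16/d$, Lemma~\ref{lem:moments} gives $\|X\|\le Cd^{-1/3}$ for large $d$. This proves \eqref{eq:tap}.
\end{proof}

\section{Proof of the mean-field bound}\label{sec:mf}

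We first bound the one-link integral with a matrix field by the same integral with scalar fields. This identifies the constant $\kappa_c$. We then reduce the lattice integral to one-link integrals.

\subsection{An inequality for the one-link integral}

For an $N\times N$ matrix $J$, consider the Br\'ezin--Gross--Witten integral \cite{BG,GW}
\[
\mathcal Z(\lambda_1,\dots,\lambda_N)=\int_{\U(N)}e^{2\re\Tr(JQ)}dQ .
\]
It depends only on the eigenvalues $\lambda_a\ge0$ of $JJ^*$.

\begin{lem}[\textsc{comparison with scalar fields}]\label{lem:bgw}
For all $\lambda_1,\dots,\lambda_N\ge0$,
\[
\mathcal Z(\lambda_1,\dots,\lambda_N)\le\prod_{a=1}^N\mathcal Z(\lambda_a,\dots,\lambda_a)^{1/N}.
\]
\end{lem}

\begin{proof}
Let $g(\lambda)=\sum_k\lambda^k/k!^2$ and $\theta=\lambda\frac d{d\lambda}$. Let $\mathsf V$ denote the Vandermonde determinant, and let $c_N$ denote nonzero constants depending only on $N$. For distinct $\lambda_a$ we have the classical formula (see \cite{Bal})
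\begin{equation}\label{eq:det}
\mathcal Z(\lambda)=c_N\frac{\det\big[\theta^{i-1}g(\lambda_a)\big]_{a,i=1}^N}{\mathsf V(\lambda)} .
\end{equation}
Indeed, the character expansion gives $\mathcal Z=\sum_\nu s_\nu(\lambda)/(\mathsf h_\nu^2\,s_\nu(1^N))$. Here $\nu$ runs over partitions with at most $N$ rows, and $\mathsf h_\nu$ is the product of the hook lengths. With $k_i=\nu_i+N-i$, the summand is $c_N\mathsf V(k)\det[\lambda_a^{k_i}]/(\mathsf V(\lambda)\prod_ik_i!^2)$. The Cauchy--Binet formula gives \eqref{eq:det}.

Bessel's equation reads $\theta^2g=\lambda g$. It follows by induction that $g,\theta g,\theta^2g,\dots$ is obtained from $g,\theta g,\lambda g,\lambda\theta g,\lambda^2g,\dots$ by a unitriangular change of basis. Put $\psi=\theta g/g$, $N_1=\lceil N/2\rceil$ and $N_2=\lfloor N/2\rfloor$. Then
\begin{equation}\label{eq:det2}
\mathcal Z(\lambda)=c_N\frac{\prod_ag(\lambda_a)}{\mathsf V(\lambda)}\det\Big[\lambda_a^k\ (0\le k<N_1)\ \Big|\ \lambda_a^k\psi(\lambda_a)\ (0\le k<N_2)\Big].
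\end{equation}
The product formula for the Bessel function $I_0$ gives $g(\lambda)=\prod_i(1+\lambda/\zeta_i)$, with $0<\zeta_1<\zeta_2<\cdots$ and $\sum1/\zeta_i<\infty$. Hence $\psi(\lambda)=\sum_i\lambda/(\lambda+\zeta_i)$.

Truncate this sum at $i\le L$. The difference between $\lambda^{k+1}/(\lambda+\zeta)$ and $(-\zeta)^{k+1}/(\lambda+\zeta)$ is a polynomial in $\lambda$ of degree $k<N_1$. So, by column operations, the second block in \eqref{eq:det2} may be replaced by $\sum_{i\le L}(-\zeta_i)^{k+1}/(\lambda_a+\zeta_i)$. Expand by Cauchy--Binet over the subsets $\Xi\subset\{\zeta_1,\dots,\zeta_L\}$ of size $N_2$. We use
\[
\det\big[(-\zeta)^{k+1}\big]=\pm\mathsf V(\Xi)\prod_{\zeta\in\Xi}\zeta,\qquad
\det\Big[\lambda_a^k\ \Big|\ \frac1{\lambda_a+\zeta}\Big]=\pm\frac{\mathsf V(\lambda)\mathsf V(\Xi)}{\prod_{a,\zeta}(\lambda_a+\zeta)} .
\]
The second identity is the Cauchy--Vandermonde determinant, and both signs depend only on $N$. Letting $L\to\infty$, we obtain
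\begin{equation}\label{eq:mixture}
\mathcal Z(\lambda)=c_N\sum_{|\Xi|=N_2}\mathsf V(\Xi)^2\Big(\prod_{\zeta\in\Xi}\zeta\Big)\prod_{a=1}^N\frac{g(\lambda_a)}{\prod_{\zeta\in\Xi}(\lambda_a+\zeta)} .
\end{equation}
The terms of the sum are positive and $\mathcal Z>0$, so $c_N>0$.

As $\lambda$ ranges over a compact subset of $[0,\infty)^N$, each term changes by a bounded factor, uniformly in $\Xi$. So the series converges locally uniformly, and \eqref{eq:mixture} holds for all $\lambda\in[0,\infty)^N$. The lemma now follows from H\"older's inequality for the $N$ factors indexed by $a$.
\end{proof}

Write $\Ent$ for relative entropy with respect to (product) Haar measure. Let
\[
\epsilon_N=\sup_{0\le j\le\kappa_c}|F_N(j)-F(j)| ,
\]
which tends to zero by \eqref{eq:gw}.

\begin{cor}\label{cor:entropy}
If a probability measure $\nu$ on $\U(N)$ has mean $M$, then
\[
N^{-2}\Ent(\nu)\ge\frac{\kappa_c}2\tr|M|^4-\epsilon_N .
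\]
\end{cor}

\begin{proof}
Let $m_a\in[0,1]$ be the singular values of $M$. The matrix $J=\kappa_cM^*MM^*$ has singular values $\kappa_cm_a^3$. Apply the entropy inequality to the function $2N\re\Tr(JQ)$, and then Lemma~\ref{lem:bgw} to the matrix $NJ$. This gives
\[
N^{-2}\Ent(\nu)\ge2\kappa_c\tr|M|^4-\frac1N\sum_aF_N(\kappa_cm_a^3).
\]
Since $I(m)\ge\kappa_cm^4/2$ for all $m$,
\[
F(\kappa_cm_a^3)\le\sup_{m\ge0}\big(2\kappa_cm_a^3m-\tfrac12\kappa_cm^4\big)=\tfrac32\kappa_cm_a^4 .\qedhere
\]
\end{proof}

\subsection{Pinning a sparse set of edges}

We adapt the pinning, or correlation rounding, argument of \cite{Mon,RT}. It was used to bound mean-field free energies in \cite{JKR}.

\begin{proof}[Proof of Proposition~\ref{prop:mf}]
For matrices $X=(X_e)_{e\in S}$, with $X_{e^{-1}}=X_e^*$, let $\cE(X)=2b\sum_{p\subset S}\re\tr X_p$. Let $Q$ have the law $\nu$ with density proportional to $e^{N^2\cE}$. The quantity to be bounded equals
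\[
\EE\,\cE(Q)-N^{-2}\Ent(\nu).
\]
For a random matrix $X$, write $\|X\|_\EE^2=\EE\tr X^*X$.

\emph{Step 1: choice of the pinned set.} Let $s=n^{-1/3}$ and $L=\lceil s^{-2/3}\rceil$. Let $R_1,\dots,R_L$ be random subsets of $S$, independent of each other and of $Q$. Each contains each edge independently with probability $s$. Let $T_k=R_1\cup\dots\cup R_k$. Let $\cG_k$ be generated by $R_1,\dots,R_k$ and $(Q_e)_{e\in T_k}$, and put $M_e^k=\EE[Q_e\mid\cG_k]$.

Martingale increments are orthogonal, so $\sum_{k<L}\|M_e^{k+1}-M_e^k\|_\EE^2\le1$. Hence there is $k<L$ with
\begin{equation}\label{eq:pin}
\sum_{e\in S}\|M_e^{k+1}-M_e^k\|_\EE\le L^{-1/2}|S| .
\end{equation}
Fix this $k$, and write $M=M^k$ and $T=T_k$.

\emph{Step 2: the energy.} In each plaquette, replace the four matrices $Q_e$ by $M_e$ one at a time. Group the resulting terms by edge, taking adjoints where necessary. This gives
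\[
\cE(Q)-\cE(M)=\sum_{e\in S}\re\tr\big((Q_e-M_e)Y_e\big),\qquad Y_e=2b\sum_{p\subset S,\ p\ni e}Y_{e,p}.
\]
Here $Y_{e,p}$ is a product of three contractions, one for each other edge $f$ of $p$. Each is $Q_f$, $M_f$ or an adjoint of one of these. Define
\[
\hat Y_e=2b\sum_{p\subset S,\ p\ni e}s^{-3}\,\one\{\text{the other three edges of $p$ are in }R_{k+1}\}\,Y_{e,p}.
\]
Then $\hat Y_e$ is $\cG_{k+1}$-measurable. Its conditional mean given $(Q,R_1,\dots,R_k)$ is $Y_e$. The indicators are independent, because the staples of $e$ are disjoint. So
\[
\|\hat Y_e\|_\EE^2\le4b^2n^2+4b^2ns^{-3}\le8\kappa_c^2 .
\]
It follows that
\[
\EE\tr\big((Q_e-M_e)Y_e\big)=\EE\tr\big((Q_e-M_e)\hat Y_e\big)=\EE\tr\big((M_e^{k+1}-M_e^k)\hat Y_e\big).
\]
By Cauchy--Schwarz and \eqref{eq:pin}, $\EE\,\cE(Q)\le\EE\,\cE(M)+CL^{-1/2}|S|$.

H\"older's inequality and the arithmetic--geometric mean inequality give $|\tr M_p|\le\frac14\sum_{e\in p}\tr|M_e|^4$. Each edge lies on at most $n$ squares, and $n|b|\le\kappa_c$. Therefore
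\begin{equation}\label{eq:en}
\EE\,\cE(Q)\le\frac{\kappa_c}2\,\EE\sum_{e\in S}\tr|M_e|^4+CL^{-1/2}|S| .
\end{equation}

\emph{Step 3: the entropy.} Condition on $R_1,\dots,R_k$, which does not change the law of $Q$. By the chain rule, $\Ent(\nu)$ is at least the expected entropy of the conditional law of $(Q_e)_{e\notin T}$ given $\cG_k$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. So Corollary~\ref{cor:entropy} gives
\begin{equation}\label{eq:ent}
N^{-2}\Ent(\nu)\ge\frac{\kappa_c}2\,\EE\sum_{e\in S\setminus T}\tr|M_e|^4-\epsilon_N|S| .
\end{equation}
Subtract \eqref{eq:ent} from \eqref{eq:en}, and use $\EE|T|\le Ls|S|$. We obtain
\[
\EE\,\cE(Q)-N^{-2}\Ent(\nu)\le\big(CL^{-1/2}+CLs+\epsilon_N\big)|S| .
\]
Both $L^{-1/2}$ and $Ls$ are at most $2n^{-1/9}\le2d^{-1/9}$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
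\bibitem{Bal} A.~B. Balantekin. Character expansions, Itzykson--Zuber integrals, and the QCD partition function. \emph{Phys. Rev. D} 62 (2000).
\bibitem{BC} M. Biskup and L. Chayes. Rigorous analysis of discontinuous phase transitions via mean-field bounds. \emph{Comm. Math. Phys.} 238 (2003).
\bibitem{BCS} J. Borga, S. Cao and J. Shogren-Knaak. Surface sums for lattice Yang--Mills in the large-$N$ limit. arXiv:2411.11676.
\bibitem{BCS2} J. Borga, S. Cao and J. Shogren-Knaak. Surface sums in two-dimensional large-$N$ lattice Yang--Mills: Cancellations and explicit computations for general loops. arXiv:2508.13827.
\bibitem{BG} E. Br\'ezin and D.~J. Gross. The external field problem in the large $N$ limit of QCD. \emph{Phys. Lett. B} 97 (1980).
\bibitem{CNS} S. Cao, R. Nissim and S. Sheffield. Dynamical approach to area law for lattice Yang--Mills. Preprint, 2025.
\bibitem{CPS} S. Cao, M. Park and S. Sheffield. Random surfaces and lattice Yang--Mills. arXiv:2307.06790.
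\bibitem{Cha} S. Chatterjee. Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit. \emph{Comm. Math. Phys.} 366 (2019).
\bibitem{ChaS} S. Chatterjee. Yang--Mills for probabilists. arXiv:1803.01950.
\bibitem{CGM} B. Collins, A. Guionnet and E. Maurel-Segala. Asymptotics of unitary and orthogonal matrix integrals. \emph{Adv. Math.} 222 (2009).
\bibitem{DPS} J.-M. Drouffe, G. Parisi and N. Sourlas. Strong coupling phase in lattice gauge theories at large dimension. \emph{Nucl. Phys. B} 161 (1979).
\bibitem{DZ} J.-M. Drouffe and J.-B. Zuber. Strong coupling and mean field methods in lattice gauge theories. \emph{Phys. Rep.} 102 (1983).
\bibitem{GW} D.~J. Gross and E. Witten. Possible third-order phase transition in the large-$N$ lattice gauge theory. \emph{Phys. Rev. D} 21 (1980).
\bibitem{GM} A. Guionnet and E. Maurel-Segala. Combinatorial aspects of matrix models. \emph{ALEA} 1 (2006).
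\bibitem{Jaf} J. Jafarov. Wilson loop expectations in $SU(N)$ lattice gauge theory. arXiv:1610.03821.
\bibitem{JKR} V. Jain, F. Koehler and A. Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. \emph{Proc. STOC} (2019).
\bibitem{Joh} K. Johansson. The longest increasing subsequence in a random permutation and a unitary random matrix model. \emph{Math. Res. Lett.} 5 (1998).
\bibitem{Lem} T. Lemoine. The heat-kernel master field on $\ZZ^d$ at strong coupling. arXiv:2606.28945.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19 (2008).
\bibitem{Nis} R. Nissim. $\U(N)$ lattice Yang--Mills in the 't~Hooft regime. arXiv:2510.22788.
\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA} (2012).
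\bibitem{SZZ} H. Shen, R. Zhu and X. Zhu. A stochastic analysis approach to lattice Yang--Mills at strong coupling. \emph{Comm. Math. Phys.} 400 (2023).
\bibitem{Voi} D. Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory, V. \emph{Invent. Math.} 132 (1998).
\bibitem{Wad} S.~R. Wadia. A study of $U(N)$ lattice gauge theory in 2-dimensions. Preprint, 1979; arXiv:1212.2906.
\end{thebibliography}

\end{document}
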